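\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\eu{\mathrm{e}}
\def\iu{\mathrm{i}}
\def\du{\mathrm{d}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\bB{\mathbf{B}}
\def\bE{\mathbf{E}}
\def\bH{\mathbf{H}}
\def\bJ{\mathbf{J}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Universality of Subwavelength Resonator Crystals]{Universality of Subwavelength Resonator Crystals: Realizing Arbitrary Tight-binding Models and Guided Bands}
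\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The capacitance matrix turns a crystal of high-contrast resonators into a tight-binding model. We solve the converse problem in the plane. Fix two materials of sufficiently high contrast and one square lattice of circular inclusions. We prove that, by changing only the radii, every real finite-range tight-binding model can be reproduced to any accuracy as an isolated part of the spectrum of the Helmholtz operator, inside the subwavelength band gap. The model may have any number of orbitals, couplings of either sign that cross one another, and no periodicity. One-dimensional models are produced by line defects of finite width. The contrast does not have to increase with the accuracy or with the complexity of the model. For guided bands we remove the error altogether by modifying the radii in a half-plane: up to a shift and a scaling, the dispersion relations of isolated guided bands are exactly the even, periodic, real-analytic functions.
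\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A periodic array of bubbles with density contrast $\delta\ll1$ has a band gap at frequencies of order $\sqrt\delta$ \cite{AFLYZ}, and a line of resized bubbles guides waves in that gap \cite{AHY}. Ammari, Hiltunen, Liu, Miao and Zhu \cite{AHLMZ} proved that the capacitance matrix of such a waveguide decays exponentially away from the diagonal. Guided frequencies can therefore be computed from a banded matrix, that is, from a tight-binding model. Resolvent convergence for non-periodic arrays was then obtained in \cite{AMQ}, and frequencies beyond the subwavelength range were treated in \cite{ALMQV}. All these results start from a crystal and produce a discrete model, with an error that vanishes as $\delta\to0$.

Metamaterials are designed in the opposite direction. One starts from a lattice model or a dispersion curve and looks for a structure that has it. The optimization of guiding properties is among the applications proposed in \cite{AHLMZ}, and it raises a basic question: \emph{which tight-binding models, and which guided bands, can a planar crystal produce?}

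There are reasons to expect a restrictive answer. The off-diagonal entries of a capacitance matrix are all negative, and its rows sum to zero \cite{AHLMZ}. Strong couplings arise between neighboring inclusions, so they cannot cross in the plane. Weak couplings are present at every distance and cannot be switched off. Finally, for a given pair of materials $\delta$ is a fixed number, so the error of the capacitance approximation is fixed too. We show that none of these facts limits what can be realized in a frequency window.

Earlier inverse results prescribe finitely many numbers. Colin de Verdi\`ere \cite{CdV} constructed Laplacians with a prescribed finite part of the spectrum, and Khrabustovskyi \cite{Khr} controlled finitely many gap edges in periodic domains. Milton and Seppecher \cite{MS} characterized the response matrices of finite networks at a single frequency, including planar networks. A numerical method for matching plate structures to given discrete models was developed in \cite{Matlack}. To our knowledge, no previous theorem realizes a general infinite lattice operator by a planar two-phase medium, or prescribes an arbitrary guided dispersion curve exactly.

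\subsection{Main contributions}
Both results concern the full Helmholtz operator at a fixed, sufficiently small $\delta$. The inclusions are disks centered on $\Z^2$, as in the computations of \cite{AHLMZ}, and only their radii are chosen.
\begin{enumerate}
\item \textbf{Realization of every real tight-binding model.}
Let $\bH$ be a bounded real symmetric matrix of finite range on a subset of $\Z^2$, with any number of orbitals per site. Theorem~\ref{thm:universal} gives radii for which an isolated part of the Helmholtz operator is unitarily equivalent to $\lambda_0+\eta\bB$, through an exponentially localized basis. The matrix $\bB$ equals $\bH$ exactly on any prescribed number of diagonals, and its remaining entries are as small and as rapidly decaying as we wish. The materials, the host crystal and $\lambda_0$ are the same for all $\bH$.

\item \textbf{Characterization of guided dispersion relations.}
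An isolated simple guided band is always an even real-analytic function of the Bloch phase. Theorem~\ref{thm:exact} shows that there is no other restriction on its shape: for every such function $f$, some waveguide has the band $\omega^2=\lambda_0+\eta f(\alpha)$, with no error term. With $f=\cos\alpha$, the nearest-neighbor dispersion relation becomes exact.
\end{enumerate}

The proof has three stages. Nearly touching disks reproduce nearest-neighbor models, and a planar linear circuit then removes the restriction to nearest neighbors. At fixed $\delta$ these two stages have only a fixed accuracy. The third stage is a threshold result: once the accuracy is good enough, it can be improved indefinitely by enlarging the unit cell. For the exact result we add a division lemma, which cancels the remaining long-range couplings by short-range corrections far from the guide.

Several ingredients come from other work. The network limit of nearly touching disks goes back to Keller \cite{Keller} and was applied to crystals in \cite{VSC}. Perturbative gadgets and the notion of a universal simulator come from Hamiltonian complexity theory \cite{OT,CMP}. The planar crossover is the linear form of a standard Boolean circuit \cite{McColl}. Iterating an error-reducing step is the idea behind threshold theorems for fault-tolerant computation \cite{ABO}. The unperturbed model in Section~\ref{sec:exact} is a variant of the zigzag edge of graphene \cite{NFDD}.

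\subsection{Organization of the paper}
Section~\ref{sec:setting} states the two theorems and reduces the first to the existence of certain families of crystals, which we call simulators. Sections~\ref{sec:nn}, \ref{sec:cross} and \ref{sec:threshold} construct them. Section~\ref{sec:exact} proves the exact result, and Section~\ref{sec:conclude} discusses limitations. The appendices contain a perturbation lemma and the estimates for the continuous problem.

\section{Problem setting and preliminaries}\label{sec:setting}
Let $v_1=(1,0)$ and $v_2=(0,1)$. A \emph{crystal} is a choice of radii $r_j\in(0,1/2)$, $j\in\Z^2$. Its inclusions are $D_j=B(j,r_j)$, and $D=\bigcup_jD_j$. The density and bulk modulus $(\rho,\kappa)$ equal $(\rho_1,\kappa_1)$ in $D$ and $(\rho_0,\kappa_0)$ elsewhere. We put
\[
\mu_i=\sqrt{\kappa_i/\rho_i},\qquad \delta=\rho_1/\rho_0,\qquad
\cA=-\kappa\nabla\cdot(\rho^{-1}\nabla).
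\]
The operator $\cA$ is self-adjoint in $\mathbb L^2(\R^2,\kappa^{-1}\du x)$, with form domain $\mathbb H^1(\R^2)$. Its spectral parameter is the squared frequency $\omega^2$. If the radii are invariant under $Lv_1$, we write $\cA^\alpha$ for the Floquet fiber on the strip $(0,L)\times\R$ with the condition $u(x+Lv_1)=\eu^{\iu\alpha}u(x)$. Eigenfunctions of $\cA^\alpha$ are the guided modes.

For $\emptyset\ne S\subset\Z^2$, a matrix $\bH$ on $\ell^2(S;\C^N)$ is an array of $N\times N$ blocks $\bH(x,y)$, extended by zero outside $S$. Matrices are real unless stated otherwise. On $\Z^2$ we use $|x|=|x_1|+|x_2|$. A matrix has \emph{range $R$} if $\bH(x,y)=0$ for $|x-y|>R$. For $0<\beta\le1$ let
\[
\|\bH\|_\beta=\sum_{r\in\Z^2}\beta^{-|r|}\sup_x\|\bH(x,x+r)\|.
\]
This norm is complete and submultiplicative, is invariant under transposition, and dominates the operator norm. If $\bH(x,y)=0$ for $|x-y|\le1$, then
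\begin{equation}\label{eq:far}
\|\bH\|_{\beta'}\le(\beta/\beta')^2\|\bH\|_\beta,\qquad \beta\le\beta'\le1.
\end{equation}

\subsection{Realization of tight-binding models}
Let $\chi_j$ be the indicator of the unit square centered at $j$ or, in the discrete case, of the site $j$. Let $e_{x,a}$ be the standard basis of $\ell^2(S;\C^N)$.

\begin{definition}\label{def:window}
Let $A$ be $\cA$ or a bounded symmetric matrix. A bounded symmetric matrix $\bB$ on $\ell^2(S;\C^N)$ is a \emph{window} of $A$, with \emph{center} $\lambda$, \emph{scale} $\eta>0$, \emph{margin} $\Lambda>0$ and \emph{dilation} $L\in\mathbb N$, if there is an isometry $U$, commuting with complex conjugation and with range in the domain of $A$, such that
\begin{enumerate}
\item $AU=U(\lambda+\eta\bB)$;
\item $\|(A-\lambda)v\|\ge\eta\Lambda\|v\|$ for every $v$ in the domain of $A$ orthogonal to $\Ran U$;
\item $\|\chi_jUe_{x,a}\|\le C\eu^{-c|j-Lx|}$ for some $C,c>0$ and all $j,x,a$.
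\end{enumerate}
\end{definition}

If $\|\bB\|<\Lambda$, then $\Ran U$ is the whole spectral subspace of $A$ for the interval $(\lambda-\eta\Lambda,\lambda+\eta\Lambda)$. The functions $Ue_{x,a}$ are then a Wannier-type basis of this subspace, and $\bB$ is the exact tight-binding matrix in that basis.

\begin{theorem}\label{thm:universal}
Let $\mu_0,\mu_1>0$. There are constants $0<r_-<r_+<1/2$, $c_0>0$ and $\delta_0>0$ such that the following holds for every $\delta\in(0,\delta_0)$.

The number $\lambda_0=c_0\mu_1^2\delta$ lies in a band gap of the perfect crystal $r_j\equiv r_-$. Let $\bH$ be any bounded real symmetric matrix of range $R$ on any space $\ell^2(S;\C^N)$, and let $\beta,\eps\in(0,1)$. Then there are radii $r_j\in[r_-,r_+]$ for which $\cA$ has a window $\bB$ with center $\lambda_0$, scale at most $\eps\lambda_0$, margin at least $1/\eps$ and some dilation $L$, such that
\[
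\bB(x,y)=\bH(x,y)\quad\text{for }|x-y|\le R,\qquad \|\bB-\bH\|_\beta\le\eps .
\]
The radii equal $r_-$ outside a bounded neighborhood of $LS$. If $S$ and $\bH$ are invariant under translation by $x$, then the radii are invariant under $Lx$, and $U$ intertwines the two translations.
\end{theorem}

For finite $S$, the theorem realizes any real symmetric matrix exactly by a compact defect. For $S=\Z\times\{0\}$ it gives a line defect of finite width, and for a lattice path $S$ it gives a bent waveguide. For $S=\Z^2$ and periodic $\bH$, it approximates the Bloch symbol of $\bH$ uniformly on any complex strip.

\begin{theorem}\label{thm:exact}
Let $r_\pm,\delta,\lambda_0$ be as in Theorem~\ref{thm:universal}, and let $f:\R\to\R$ be even, $2\pi$-periodic and real-analytic. There are $L\in\mathbb N$, $\eta>0$, an open interval $I\ni\lambda_0$ and $Lv_1$-periodic radii $r_j\in[r_-,r_+]$ such that, for every $\alpha\in\R$, the spectrum of $\cA^\alpha$ in $I$ consists of exactly one simple eigenvalue,
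\[
\omega(\alpha)^2=\lambda_0+\eta f(\alpha).
\]
\end{theorem}

The hypotheses on $f$ are necessary. An isolated simple eigenvalue of $\cA^\alpha$ is analytic in $\alpha$ \cite[Chapter VII]{Kato}, and complex conjugation maps $\cA^\alpha$ to $\cA^{-\alpha}$.

Complex couplings can be realized along with their time-reversed copy. This gives the following statement about waves.

\begin{corollary}\label{cor:dynamics}
Let $\delta<\delta_0$ and $\eps>0$, and let $\bH$ be a bounded, possibly complex, Hermitian matrix of finite range. There are a crystal, an isometry $V$ satisfying \textup{(3)} of Definition~\ref{def:window}, and $\vartheta>0$, such that
\[
\big\|\eu^{-\iu t\sqrt{\cA}}\,V-\eu^{-\iu t\sqrt{\lambda_0}}\,V\eu^{-\iu\vartheta t\bH}\big\|\le\eps\vartheta|t|,\qquad t\in\R .
\]
\end{corollary}
\begin{proof}
The real symmetric matrix $\bH_\R=\big(\begin{smallmatrix}\re\bH&-\im\bH\\ \im\bH&\re\bH\end{smallmatrix}\big)$ maps $(\psi,-\iu\psi)$ to $(\bH\psi,-\iu\bH\psi)$. Apply Theorem~\ref{thm:universal} to $\bH_\R$ with accuracy $\eps'$. Put $V\psi=U(\psi,-\iu\psi)/\sqrt2$ and $\vartheta=\eta/(2\sqrt{\lambda_0})$. Since $|\sqrt{1+x}-1-x/2|\le x^2/2$ for $x\ge-1$,
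\[
\big\|\sqrt{\lambda_0+\eta\bB}-\sqrt{\lambda_0}-\vartheta\bH_\R\big\|\le\vartheta\eps'(1+\|\bB\|^2).
\]
Duhamel's formula gives the claim for small $\eps'$.
\end{proof}

\subsection{Sufficient conditions for realization}
The constructions below contain parameters that must be tuned against errors which themselves depend on those parameters. We postpone all the tuning to one application of the Schauder--Tychonoff theorem: a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point.

Sets of arrays always carry the topology of entrywise convergence. Closed balls for $\|\cdot\|_\beta$ are then compact and convex. For $\beta<1$, matrix multiplication is continuous on these balls, because the sums involved have uniformly small tails.

A \emph{layout} is a pair $(S,\cG)$, where $\cG$ is a subgroup of $\Z^2$, possibly trivial, that leaves $S$ invariant. Once a layout is fixed, all matrices and parameter arrays on $S$ are $\cG$-invariant, and the isometry of a window must intertwine $x\in\cG$ with $Lx$. A crystal is \emph{admissible} if its radii lie in $[r_-,r_+]$, are $L\cG$-invariant, and equal $r_-$ outside a bounded neighborhood of $LS$.

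\begin{definition}\label{def:simulator}
Fix $\delta,r_\pm,\lambda_0$ and a layout, and let $\beta,\eps\in(0,1)$. Among the symmetric matrices on $\ell^2(S;\C^N)$, let $\cP$ consist of those of range $R$ with entries in $[-1,1]$, and let $\cE$ consist of those with $\|\cdot\|_\beta\le\eps$. A \emph{simulator of type $(N,R,\beta,\eps)$} is a nonempty compact convex set $Q$ of arrays, with continuous maps
\[
\Phi:\cP\times Q\to Q,\qquad \bE:\cP\times Q\to\cE,
\]
having the following property. Whenever $\Phi(\bJ,q)=q$, the matrix $\bJ+\bE(\bJ,q)$ is a window of $\cA$ for some admissible crystal, with center $\lambda_0$, scale at most $\eps\lambda_0$ and margin at least $1/\eps$.
\end{definition}

Thus $\bJ$ is the requested model, $q$ collects the tuning parameters, and $\bE$ is the error. The next three sections prove the following.

\begin{proposition}\label{prop:all}
There are $r_\pm,c_0,\delta_0$ such that, for $\delta<\delta_0$, the number $\lambda_0=c_0\mu_1^2\delta$ lies in a band gap of the perfect crystal and every layout has simulators of all types.
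\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
After dividing $\bH$ and $\eps$ by a constant $\ge1$, we may assume that the entries of $\bH$ lie in $[-1/2,1/2]$ and that $\eps\le1/2$. Let $\cG$ be the group of translations preserving $S$ and $\bH$. Take a simulator of type $(N,R,\beta,\eps)$, and let $\bE_R$ be the truncation of $\bE$ to $|x-y|\le R$. The continuous map
\[
(\bJ,q)\longmapsto\big(\bH-\bE_R(\bJ,q),\ \Phi(\bJ,q)\big)
\]
sends $\cP\times Q$ to itself. At a fixed point, $\bB=\bJ+\bE=\bH+(\bE-\bE_R)$ is the required window.
\end{proof}

Windows can be nested. Suppose that $\bB'$ is a window of $A$ with scale $\eta'$ and margin $\Lambda'$, and that $\bB$ is a window of $\bB'$ with center $0$, scale $\eta$ and margin $\Lambda$. The product of the two isometries makes $\bB$ a window of $A$ with
\begin{equation}\label{eq:nest}
\text{scale }\eta'\eta,\qquad\text{margin }\min\{\Lambda'/\eta,\Lambda\}.
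\end{equation}
The center is unchanged and the dilations multiply. Hence simulators can be stacked.

\begin{lemma}\label{lem:stack}
Let $(S,\cG)$ and $(S',k\cG)$ be layouts, with $S'$ in a bounded neighborhood of $kS$. Suppose that the second has a simulator, with sets $\cP',\cE'$. Let $\cP,\cE$ be the sets of type $(N,R,\beta,\eps)$ for the first. Suppose that there are a nonempty compact convex set $Q$ of arrays and continuous maps
\[
\Theta:\cP\times Q\to\cP',\qquad(\Phi,\bE):\cP\times Q\times\cE'\to Q\times\cE
\]
with the following property. Whenever $\Phi(\bJ,q,\bE')=q$, the matrix $\bJ+\bE(\bJ,q,\bE')$ is a window of $\Theta(\bJ,q)+\bE'$ with center $0$, dilation $k$, scale at most $\eps$ and margin at least $1/\eps$. Then $(S,\cG)$ has a simulator of type $(N,R,\beta,\eps)$.
\end{lemma}
\begin{proof}
Let $(Q',\Phi',\bE')$ be the given simulator. Use the parameter set $Q\times Q'$. Evaluate $\Phi'$ and $\bE'$ at $(\Theta(\bJ,q),q')$, and insert this value of $\bE'$ in $\Phi$ and $\bE$. If $(q,q')$ is fixed by $(\Phi,\Phi')$, then both windows exist and \eqref{eq:nest} applies.
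\end{proof}

All the discrete windows will come from the following form of degenerate perturbation theory, which is proved in Appendix~\ref{app:pert}.

\begin{lemma}\label{lem:pert}
Let $0<\beta<1$, and let $A_0$ be a bounded symmetric matrix on $\ell^2(S')$. Suppose that $\ker A_0=\Ran\iota$, where $\iota:\ell^2(S;\C^N)\to\ell^2(S')$ is a real isometry and $\iota e_{x,a}$ is supported in $kx+[0,k)^2$. Put $\Pi=\iota\iota^T$. Suppose that $A_0$ is invertible on $\Ran(1-\Pi)$, and let $G$ be its inverse there, extended by zero. Assume that $\|\Pi\|_\beta,\|G\|_\beta\le M$.

If $K$ is symmetric and $\|K\|_\beta$ is small enough, then $A_0+K$ has a window $\bB=\iota^TY\iota$ with center $0$, scale $1$, margin $1/(2M)$ and dilation $k$, where
\begin{equation}\label{eq:expansion}
Y=\Pi\Big[K-KGK+KGKGK-\tfrac12\big(KG^2K\Pi K+K\Pi KG^2K\big)\Big]\Pi+\cO(\|K\|_\beta^4).
\end{equation}
The remainder is measured in $\|\cdot\|_\beta$, and the same estimate holds with $\beta$ replaced by $1$. The smallness threshold and the constant depend only on $M$. The matrix $Y$ depends continuously on $(K,G)$, and the construction respects translation symmetries.
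\end{lemma}

Because $\iota$ is supported in blocks, we also have
\begin{equation}\label{eq:coarse}
\|\iota^TY\iota\|_{\beta^k}\le C_{k,N,\beta}\|Y\|_\beta ,
\end{equation}
and the constant is $1$ when $\iota e_x=e_{kx}$.

\section{Nearest-neighbor models from nearly touching disks}\label{sec:nn}

\subsection{The network approximation}
For an array $s=(s_j)_{j\in\Z^2}$ with $s_j\ge1/2$, define the weighted Laplacian $\cL_s$ on $\ell^2(\Z^2)$ by
\[
\langle c,\cL_sc\rangle=\sum_{\{j,j'\}:\,|j-j'|=1}(s_j+s_{j'})^{-1/2}|c_j-c_{j'}|^2 .
\]
The next proposition is the only place where the differential equation is analyzed. It is proved in Appendix~\ref{app:network}.

\begin{proposition}\label{prop:network}
There is an absolute constant $\beta_*\in(0,1)$ with the following property. Given $s_+\ge1$, $\eps>0$ and $\mu_0,\mu_1$, there are $h\in(0,1/(10s_+))$ and $\delta_0>0$ such that, for $\delta<\delta_0$ and $s\in[1/2,s_+]^{\Z^2}$, the crystal with radii $r_j=1/2-hs_j$ has a window
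\[
\cL_s-1+\bE(s),\qquad\|\bE(s)\|_{\beta_*}\le\eps .
\]
Its center and scale are $\lambda_0=\sqrt{8/h}\,\mu_1^2\delta$, and its margin and dilation are $1$. The map $s\mapsto\bE(s)$ is continuous, and the window has every translation symmetry of $s$.
\end{proposition}

\subsection{Couplings of both signs}
We now use clusters of nine disks as orbitals.

\begin{proposition}\label{prop:nn}
For every $\eps\in(0,1)$ there are $r_\pm,c_0,\delta_0$ such that, for $\delta<\delta_0$, every layout with $\cG\subset2\Z^2$ has a simulator of type $(1,1,\beta_*,\eps)$. Moreover, $\lambda_0=c_0\mu_1^2\delta$ lies in a band gap of the perfect crystal $r_j\equiv r_-$.
\end{proposition}
\begin{proof}
Let $t>0$ be small. Apply Proposition~\ref{prop:network} with $s_+=t^{-6}$ and error $t^3$. Put $r_-=1/2-hs_+$, $r_+=(1-h)/2$ and $c_0=\sqrt{8/h}$. For $s\equiv s_+$ we have $\|\cL_s\|\le8t^3$, so the window lies near $-1$. Hence $\lambda_0$ lies in a gap of the perfect crystal.

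The Laplacian of a path with three vertices has eigenvalues $0,1,3$, with eigenvectors $(1,1,1)$, $(1,0,-1)$ and $(1,-2,1)$. The Laplacian of the $3\times3$ grid therefore has the simple eigenvalues $2$ and $6$, with normalized eigenvectors
\[
\tfrac12(1,0,-1)\otimes(1,0,-1),\qquad\tfrac16(1,-2,1)\otimes(1,-2,1).
\]
The first has corner values $\pm1/2$, with opposite signs at the two ends of each side. The second equals $1/6$ at every corner.

For $x\in S$, call $4x+\{0,1,2\}^2$ the \emph{cluster} at $x$. If $x_1+x_2$ is even, let $\psi_x$ be the first eigenvector, placed on this cluster, and put $a_x=1/2$. Otherwise use the second eigenvector and put $a_x=1/6$.

If $x,y\in S$ are neighbors, their clusters have two pairs of facing corners $j,j'$. Call the single site between such a pair a \emph{mediator}. The product $\psi_x(j)\psi_y(j')$ is $1/12$ for one of the two mediators and $-1/12$ for the other. Given $\bJ\in\cP$, put
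\[
w_m=\sqrt{2\pm\bJ(x,y)}
\]
at the mediator $m$, where the sign is that of the product.

Let $Q$ be the set of arrays $q:S\to[-4t,4t]$. Define $s=s(\bJ,q)$ by
\[
s_j=\begin{cases}
\frac12\big(a_x(1+q_x)\big)^{-2},&j\text{ in the cluster at }x,\\
(tw_m)^{-2},&j=m\text{ a mediator},\\
t^{-6},&\text{otherwise}.
\end{cases}
\]
Edges inside the cluster at $x$ have weight $a_x(1+q_x)$. The two edges joining a mediator to its corners have weight $tw_m+\cO(t^3)$. Every other edge has weight at most $t^3$. Therefore
\[
\cL_s-1+\bE(s)=A_0+K,\qquad K=K_0+K_1+\cO(t^3)\quad\text{in }\|\cdot\|_{\beta_*}.
\]
Here $A_0+1$ is the Laplacian of the cluster edges with weights $a_x$, the matrix $K_0$ is their Laplacian with weights $a_xq_x$, and $K_1$ is the Laplacian of the mediator edges with weights $tw_m$.

The matrix $A_0$ is block diagonal, and its kernel is spanned by the $\psi_x$. It equals $-1$ at each site outside the clusters, and so does $G$. Lemma~\ref{lem:pert} applies with $\iota e_x=\psi_x$ and an absolute $M$. By \eqref{eq:coarse}, it gives a window
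\[
\bB=\iota^T\big[K_0+K_1-(K_0+K_1)G(K_0+K_1)\big]\iota+\cO(t^3)\quad\text{in }\|\cdot\|_{\beta_*}.
\]
The first-order term is diagonal. The vector $(K_0+K_1)\psi_x$ is supported on the cluster at $x$ and its mediators, and equals $-tw_m\psi_x(j)$ at the mediator $m$ next to the corner $j$. Thus the second-order term couples $x\ne y$ only when they are neighbors, and its entry is then
\[
\frac{t^2}{12}\big[(2+\bJ(x,y))-(2-\bJ(x,y))\big]=\frac{t^2}6\bJ(x,y).
\]
A cluster has at most eight mediators, so on the diagonal
\[
|\bB(x,x)-q_x|\le8\cdot\sqrt3\,t\cdot\tfrac14+\cO(t^2)=2\sqrt3\,t+\cO(t^2).
\]
Since $2\sqrt3<4$, the formula
\[
\Phi(\bJ,q)_x=q_x-\bB(x,x)+\tfrac16t^2\bJ(x,x)
\]
maps into $Q$ for small $t$. Let $\bE(\bJ,q)$ be the off-diagonal part of $6t^{-2}\bB-\bJ$. Then $\|\bE\|_{\beta_*}=\cO(t)$, and $\Phi(\bJ,q)=q$ implies $6t^{-2}\bB=\bJ+\bE$. By \eqref{eq:nest}, this matrix is a window of $\cA$ with scale $\lambda_0t^2/6$ and margin at least $c/t^2$. The crystal is admissible, since the construction commutes with even translations. It remains to choose $t$ small.
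\end{proof}

\section{Removal of the planarity constraint}\label{sec:cross}

\begin{proposition}\label{prop:cross}
Given $N,R$ and $\beta,\eps,\beta_1\in(0,1)$, there is $\eps_1\in(0,1)$, depending only on these numbers, with the following property. If every layout with $\cG\subset2\Z^2$ has a simulator of type $(1,1,\beta_1,\eps_1)$, then every layout has a simulator of type $(N,R,\beta,\eps)$.
\end{proposition}

The proof writes the model as a combination of squares. Index the orbitals by $p\in\Z^2\times\{1,\dots,N\}$. Call $\{p,p'\}$ a \emph{bond} if $p\ne p'$ and their sites are at distance at most $R$. For $\bJ\in\cP$ and real $u$,
\begin{equation}\label{eq:squares}
\langle u,\bJ u\rangle=\sum_{\text{bonds}}\bJ_{pp'}(u_p+u_{p'})^2+\sum_pV_pu_p^2,\qquad V_p=\bJ_{pp}-\sum_{p'\ne p}\bJ_{pp'} .
\end{equation}
The sums $u_p+u_{p'}$ will be computed by a circuit that does not depend on $\bJ$.

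\subsection{A planar linear circuit}
A \emph{gate} $g$ carries a variable $v_g$ and one equation. The equation says that $v_g$ equals its single input, or the sum or difference of its two inputs. An input is the variable of another gate or a \emph{terminal} value $u_p$.

Let each terminal feed a finite binary tree of copying gates, with one leaf for each bond containing $p$. For each bond, an addition gate receives the two corresponding leaves. Every node has at most three incident wires. Draw this graph $\Z^2$-periodically in the plane, with polygonal wires in general position and with the terminals over $x$ inside $x+(0,1)^2$. There are then finitely many crossings per cell, all of them transversal double points.

We replace each crossing by a \emph{crossover} of six gates. Orient the crossing so that the value $a$ enters at the top left and $b$ at the bottom left, and impose
\[
a_1=a,\quad b_1=b,\quad c=a_1+b_1,\quad c_1=c,\quad b_{\rm out}=c_1-a_1,\quad a_{\rm out}=c_1-b_1 .
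\]
Place $c$ and $c_1$ in the middle, $b_{\rm out}$ at the top right and $a_{\rm out}$ at the bottom right. The wire from $a_1$ to $b_{\rm out}$ runs along the top, and the wire from $b_1$ to $a_{\rm out}$ along the bottom. No wires cross, all degrees are at most three, and $a_{\rm out}=a$, $b_{\rm out}=b$.

Next split each gate into two adjacent vertices. The \emph{multiplier} $m_g$ receives the incoming wires, and the \emph{variable} $v_g$ emits the outgoing ones. Counting terminals as variables, we obtain a periodic bipartite plane graph of degree at most three.

For every large even $k$, this graph can be dilated by $k$ and redrawn $k\Z^2$-periodically on $\Z^2$, with variables at even sites, multipliers at odd sites, and edges following lattice paths that meet only at common endpoints. To see this, surround the vertices by small disjoint squares. Outside the squares the dilated edges are far apart, so they can be replaced by nearby lattice paths. Inside a large lattice square, up to three boundary sites can be joined by disjoint paths to a central site of either parity.

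Each of these paths has odd length. Its interior sites are therefore alternately multipliers and variables, and we read them as additional copying gates. Every gate is now a pair of adjacent sites, and its equation involves only neighbors of its multiplier.

For a layout $(S,\cG)$, keep the terminals over $S$ and the gates within a fixed large distance of $kS$. Keep or discard each crossover as a whole, and read any discarded input as zero. Let $S'$ be the set of sites that remain. The gate equations take the form
\[
Tv=T_0u,
\]
where the entries of $T$ and $T_0$ lie in $\{0,\pm1\}$.

\begin{lemma}\label{lem:circuit}
The matrix $T$ is invertible. Its inverse has finite range and bounded entries, uniformly in $S$. For a bond with both ends over $S$, the vector $T^{-1}T_0u$ equals $u_p+u_{p'}$ at the corresponding addition gate.
\end{lemma}
\begin{proof}
Consider $Tv=\phi$ for an arbitrary $\phi$. Within a crossover, the equations determine all variables from the two inputs and $\phi$. They express each output as the input \emph{on the same original wire} plus a combination of the entries of $\phi$ in that crossover. Followed backward, an original wire reaches a terminal or a discarded gate after a bounded number of steps. The system therefore has a unique solution, and each $v_g$ is a bounded combination of nearby entries of $\phi$. Taking $\phi=T_0u$ gives the last assertion.
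\end{proof}

\subsection{Proof of Proposition~\ref{prop:cross}}
Choose the even integer $k$ so large that $\beta_1^k\le\beta$. Let $V$ be the diagonal matrix on the gates that equals $\bJ_{pp'}$ at the addition gate of the bond $\{p,p'\}$ and vanishes elsewhere. Let $V_0=\operatorname{diag}(V_p)$. Order the sites of $S'$ as terminals, gate variables and multipliers, and set
\[
\Theta(\bJ)=\begin{pmatrix}t^2V_0&0&-tT_0^T\\0&V&T^T\\-tT_0&T&0\end{pmatrix}.
\]
For small $t$ this matrix has range $1$ and entries in $[-1,1]$. Let $A_0$ be its value at $t=0$. The kernel of $A_0$ is spanned by the terminals, and on the remaining sites
\[
G=\begin{pmatrix}0&T^{-1}\\(T^{-1})^T&-(T^{-1})^TVT^{-1}\end{pmatrix}.
\]
By Lemma~\ref{lem:circuit}, $\|G\|_{\beta_1}\le M$, with $M$ independent of $\bJ$, $S$ and $t$.

Put $\eps_1=t^3$, and let $\|\bE'\|_{\beta_1}\le\eps_1$. Apply Lemma~\ref{lem:pert} with $K=\Theta(\bJ)-A_0+\bE'$. By \eqref{eq:coarse} and \eqref{eq:squares}, the resulting window is
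\[
\bB=t^2\big[V_0+(T^{-1}T_0)^TV(T^{-1}T_0)\big]+\cO(t^3)=t^2\bJ+\cO(t^3)\quad\text{in }\|\cdot\|_\beta .
\]
Thus $t^{-2}\bB=\bJ+\bE$, where $\|\bE\|_\beta=\cO(t)$ and $\bE$ is continuous in $(\bJ,\bE')$. This is a window with scale $t^2$ and margin $1/(2Mt^2)$. Since $k\cG\subset2\Z^2$, Lemma~\ref{lem:stack} applies for small $t$, with $Q$ a single point. \qed

\section{Error suppression at fixed contrast}\label{sec:threshold}
In Proposition~\ref{prop:nn}, the bound $\delta_0$ depends on the accuracy. The next result removes this dependence.

\begin{proposition}\label{prop:threshold}
There is an absolute constant $\tau\in(0,1/2)$ with the following property. Let $\beta\le\tau^8/8$, and suppose that every layout has a simulator of type $(1,1,\beta,\tau^5)$. Then every layout has simulators of types $(1,1,\beta/2,\tau^5)$ and $(1,1,1/2,\beta)$.
\end{proposition}
\begin{proof}
Given $(S,\cG)$, let $S'$ consist of $3S$ and, for each pair of neighbors $x,y\in S$, the two sites between $3x$ and $3y$. Put $\iota e_x=e_{3x}$ and $A_0=1-\Pi$. Then $G=1-\Pi$ and $M=1$, so the constants $C$ below are absolute.

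Let $\theta=\tau\beta$. The set $Q$ consists of the arrays $(p,q)$, with $p_{xy}\in[-1,1]$ for each pair of neighbors and $q_x\in[-\tau^4,\tau^4]$ for each site. Let $K_1$ be the symmetric matrix with entries
\[
\theta,\quad\theta p_{xy},\quad\theta
\]
on the three edges from $3x$ to $3y$, and zero elsewhere. Let $K_0$ be diagonal, with entry $q_x$ at $3x$. Set $\Theta=A_0+K_0+K_1\in\cP'$. For $\|\bE'\|_\beta\le\tau^5$, put $K=K_1+K_0+\bE'$. Then
\[
\|K_1\|_\beta\le4\tau,\qquad\|K_0+\bE'\|_\beta\le2\tau^4,\qquad\|K\|_1\le3\tau^4 .
\]
For small $\tau$, Lemma~\ref{lem:pert} gives a window $\bB=\iota^TY\iota$ of $\Theta+\bE'$, with $\|Y\|_\beta\le1$. We estimate its entries in three groups.

\emph{Nearest neighbors.} Replacing $K$ by $K_1$ in the explicit terms of \eqref{eq:expansion} changes them by $\cO(\tau^4)$. Since $\Pi K_1\Pi=0$,
\[
Y=-\Pi K_1GK_1\Pi+\Pi K_1GK_1GK_1\Pi+\cO(\tau^4)\quad\text{in }\|\cdot\|_\beta .
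\]
Let $x,y$ be neighbors, so that $|3x-3y|=3$. The first term has range $2$ and does not contribute to $Y(3x,3y)$. In the second, only the straight path contributes. For small $\tau$ it follows that
\begin{equation}\label{eq:link}
|\bB(x,y)-\theta^3p_{xy}|\le C\tau^4\beta^3=C\tau\theta^3\le\theta^3/2 .
\end{equation}

\emph{Diagonal.} Using \eqref{eq:expansion} in the norm $\|\cdot\|_1$,
\begin{equation}\label{eq:site}
|\bB(x,x)-q_x|\le\tau^5+C\tau^8\le\tau^4/2 .
\end{equation}

\emph{Longer range.} Let $\bE$ be the part of $2\theta^{-3}\bB$ with $|x-y|\ge2$. By \eqref{eq:coarse} we have $\|\bB\|_{\beta^3}\le1$. Hence \eqref{eq:far} gives
\[
\|\bE\|_{\beta/2}\le2\theta^{-3}(2\beta^2)^2=8\tau^{-3}\beta\le\tau^5,\qquad\|\bE\|_{1/2}\le\beta^2\tau^5\le\beta .
\]

Now define $\Phi$ by
\[
p_{xy}\mapsto p_{xy}-\theta^{-3}\bB(x,y)+\tfrac12\bJ(x,y),\qquad
q_x\mapsto q_x-\bB(x,x)+\tfrac12\theta^3\bJ(x,x).
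\]
By \eqref{eq:link}, \eqref{eq:site} and $\theta^3\le\tau^4$, it maps into $Q$. At a fixed point, $2\theta^{-3}\bB=\bJ+\bE$. This is a window of $\Theta+\bE'$ with scale $\theta^3/2$ and margin $\theta^{-3}$. Since $\theta^3\le\min\{\tau^5,\beta\}$, Lemma~\ref{lem:stack} gives both types.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Put $\beta_0=\tau^8/8$. Apply Proposition~\ref{prop:cross} to the type $(1,1,\beta_0,\tau^5)$ with $\beta_1=\beta_*$. It produces an absolute constant $\eps_1$. Apply Proposition~\ref{prop:nn} with $\eps=\eps_1$. This fixes $r_\pm$, $c_0$ and $\delta_0$ once and for all.

Let $\delta<\delta_0$. Every layout now has a simulator of type $(1,1,\beta_0,\tau^5)$. By induction, Proposition~\ref{prop:threshold} gives simulators of type $(1,1,1/2,2^{-n}\beta_0)$ for every $n\ge0$. A second application of Proposition~\ref{prop:cross}, with $\beta_1=1/2$, gives every type.
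\end{proof}

\section{Exact guided dispersion relations}\label{sec:exact}
In this section we prove Theorem~\ref{thm:exact}, using the layout $S=\Z\times\mathbb N_0$, $\cG=\Z v_1$.

An invariant matrix $Y$ on $\ell^2(S)$ has the symbol
\[
Y(z)=\Big(\sum_{k\in\Z}Y_k(y,y')z^k\Big)_{y,y'\ge0},\qquad Y_k(y,y')=Y\big((0,y),(k,y')\big).
\]
For $z=\eu^{\iu\alpha}$ the symbol acts on $\ell^2(\mathbb N_0)$, and transposition corresponds to taking adjoints. We identify a symmetric matrix with its Hermitian form $\langle u,Y(z)u\rangle$, and a Laurent series with a multiple of the identity.

Write $f(\alpha)=\sum_kf_kz^k$, where $f_k=f_{-k}\in\R$. By analyticity, there is $\sigma\in(0,1)$ such that $\sum_k|f_k|\sigma^{-|k|}<\infty$. Choose $n\ge1$ with $\beta\coloneqq\sigma^n\le1/40$, and set
\[
\|Y\|_\circ=\sum_{k,r\in\Z}\sigma^{-|k|}\beta^{-|r|}\sup_y|Y_k(y,y+r)|\le\|Y\|_\beta .
\]
This norm is submultiplicative and dominates $\|Y(z)\|$ for $|z|=1$. Its closed balls are compact, and multiplication is continuous on them.

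The unperturbed model is built from
\[
\zeta=\frac{1+z^n}4,\qquad(Zu)_y=u_{y+1}-\zeta u_y,\quad y\ge0 .
\]
For $|z|=1$ we have $|\zeta|\le1/2$. Hence $Z(z)Z(z)^*\ge1/4$, and $\ker Z(z)$ is spanned by $(\zeta^y)_{y\ge0}$. It follows that
\begin{equation}\label{eq:zigzag}
\bJ_0(z)=\begin{pmatrix}0&Z(z)^*\\Z(z)&0\end{pmatrix}
\end{equation}
has the simple eigenvalue $0$ and no other spectrum in $(-1/2,1/2)$.

\subsection{A division lemma}
Terms of the form $Z^TX+X^TZ$ vanish on the edge mode. Modulo such terms, the next lemma exchanges a long-range coupling in one row for a shorter coupling in the next row. Call a symmetric matrix $P$ a \emph{correction} if $P_k(y,y')=0$ unless $y=y'$ and $|k|<n$.

\begin{lemma}\label{lem:division}
There are an absolute constant $C_0\ge1$ and linear maps that assign to each symmetric $F$ with $\|F\|_\circ<\infty$ a matrix $X$, a correction $P$ and a symmetric matrix $F'$, such that
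\begin{equation}\label{eq:division}
F=Z^TX+X^TZ+P+F',\qquad\|X\|_\circ+\|P\|_\circ\le C_0\|F\|_\circ,\qquad\|F'\|_\circ\le\tfrac12\|F\|_\circ .
\end{equation}
Each entry of $X$, $P$ and $F'$ depends on finitely many entries of $F$. In particular, the maps are continuous.
\end{lemma}
\begin{proof}
The form of $Z^TX+X^TZ$ is $2\re\sum_y\overline{(Zu)_y}(Xu)_y$. Split $F$ according to the pairs of offsets $\pm(k,r)$. The norms of the pieces add up to $\|F\|_\circ$, so it suffices to treat one piece. Below, $(a_y)$ is a bounded real sequence.

\emph{Pieces joining different rows.} These have the form $2\re\sum_ya_yz^k\,\overline{u_{y+r}}\,u_y$ with $r\ge1$. Substitute
\[
u_{y+r}=(Zu)_{y+r-1}+\zeta u_{y+r-1}.
\]
The first term goes into $X$ and has smaller norm than the piece. The second goes into $F'$. Its norm is at most $\beta\|\zeta\|_\circ=(1+\beta)/4\le1/2$ times that of the piece.

\emph{Pieces within one row.} These have the form $\sum_ya_yb_k|u_y|^2$, where $b_0=1$ and $b_k=z^k+z^{-k}$ for $k\ge1$. If $k<n$, put the piece into $P$. If $k\ge n$, use $16|\zeta|^2=2+b_n$ to write
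\[
b_k=16|\zeta|^2b_{k-n}-2b_{k-n}-b',\qquad
b'=\begin{cases}0,&k=n,\\z^{k-2n}+z^{2n-k},&k>n.\end{cases}
\]
We also have the identity
\[
|\zeta|^2|u_y|^2=|u_{y+1}|^2-\re\big[\overline{(Zu)_y}\,(u_{y+1}+\zeta u_y)\big].
\]
Put the term containing $\overline{(Zu)_y}$ into $X$. Put $\sum_ya_yb_{k-n}(16|u_{y+1}|^2-2|u_y|^2)$ into $F'$. Put the term containing $b'$ into $P$ if $k<2n$, and into $F'$ otherwise.

Now $\|b_{k-n}\|_\circ\le\beta\|b_k\|_\circ$. Moreover, $\|b'\|_\circ\le\|b_k\|_\circ$ in all cases, and $\|b'\|_\circ=\beta^2\|b_k\|_\circ$ when $k\ge2n$. Relative to the norm of the piece, the contribution to $F'$ is therefore at most $18\beta+\beta^2\le1/2$. The contribution to $X$ is at most $8\beta(\beta^{-1}+\|\zeta\|_\circ)\le12$, and the contribution to $P$ is at most $1$.

Each rule changes the row and the offsets by a bounded amount, apart from reflections of $k$. This gives the last assertion.
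\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
Let $\eps=1/(200C_0)$. Multiplying $f$ by a positive constant, we may assume that $\|f\|_\circ\le\eps$. By Proposition~\ref{prop:all}, there is a simulator $(Q,\Phi,\bE)$ of type $(2,n,\beta,\eps)$.

For symmetric $F$ with $\|F\|_\circ\le12\eps$, let $X,P,F'$ be as in Lemma~\ref{lem:division}. Then $\|X\|_\circ+\|P\|_\circ\le12C_0\eps<1$, so
\[
\bJ(F)=\begin{pmatrix}P&Z^T\\Z&0\end{pmatrix}\in\cP .
\]
For $q\in Q$ write
\[
\bE(\bJ(F),q)=\begin{pmatrix}E_{11}&E_{21}^T\\E_{21}&E_{22}\end{pmatrix},\qquad\|E_{ij}\|_\circ\le\eps,
\]
and define the symmetric matrix
\[
\mathcal N=f-E_{11}-E_{21}^TX-X^TE_{21}-X^T(E_{22}-f)X .
\]
We have $\|\mathcal N\|_\circ\le6\eps$ and $\|F'\|_\circ\le6\eps$. Therefore
\[
(F,q)\longmapsto\big(F'+\mathcal N,\ \Phi(\bJ(F),q)\big)
\]
is a continuous self-map of a compact convex set. Take a fixed point. Then $\bB=\bJ(F)+\bE$ is a window of $\cA$ for an $Lv_1$-periodic crystal. By \eqref{eq:division}, $Z^TX+X^TZ+P=\mathcal N$, which we rewrite as
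\begin{equation}\label{eq:riccati}
P+E_{11}-f+(Z+E_{21})^TX=-X^T\widetilde Z,\qquad\widetilde Z\coloneqq Z+E_{21}+(E_{22}-f)X .
\end{equation}

Fix $z=\eu^{\iu\alpha}$. Since $Z(z)Z(z)^*\ge1/4$ and $\|\widetilde Z(z)-Z(z)\|\le3\eps$, the operator $\widetilde Z(z)$ is Fredholm of index $1$. Choose $u\ne0$ in its kernel. By \eqref{eq:riccati},
\[
\big(\bB(z)-f(\alpha)\big)\begin{pmatrix}u\\X(z)u\end{pmatrix}=\begin{pmatrix}-X(z)^*\widetilde Z(z)u\\\widetilde Z(z)u\end{pmatrix}=0 .
\]
Hence $f(\alpha)$ is an eigenvalue of $\bB(z)$. On the other hand, $\|\bB(z)-\bJ_0(z)\|\le12C_0\eps+\eps<1/8$. By the spectral gap of \eqref{eq:zigzag}, the spectrum of $\bB(z)$ in $(-1/4,1/4)$ consists of one simple eigenvalue. It must be $f(\alpha)$.

Let $\eta$ be the scale of the window, and put $I=(\lambda_0-\eta/4,\lambda_0+\eta/4)$. The margin exceeds $1$, so the spectral subspace of $\cA$ for $I$ lies in $\Ran U$. Since $U$ intertwines the translations by $v_1$ and $Lv_1$, it decomposes into Floquet fibers. Thus, for almost every $\alpha$, the spectrum of $\cA^\alpha$ in $I$ is the simple eigenvalue $\lambda_0+\eta f(\alpha)$.

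After conjugation by $\eu^{\iu\alpha x_1/L}$, the self-adjoint family $\cA^\alpha$ is norm-resolvent continuous. Its spectrum therefore varies continuously, and the ranks of its Riesz projections are locally constant. The conclusion extends to every $\alpha$. \qed

\section{Concluding remarks}\label{sec:conclude}
Within a frequency window, a planar array of circular resonators can reproduce every real finite-range tight-binding model. The negative couplings of the capacitance matrix, the planarity of the array and the finite contrast impose no further constraint. For an isolated simple guided band, the shape of the dispersion curve is constrained only by analyticity and reciprocity.

These are existence results. We have not estimated $\delta_0$, the disks are close to touching, and higher accuracy is obtained at the cost of a larger cell and a narrower window. In Theorem~\ref{thm:exact} the radii are modified in a half-plane. Such transverse dependence is allowed in \cite{AHLMZ}, but the defect is not of finite width. The case $f=0$ gives a flat band, which should be compared with the non-flatness results of \cite{AHY,HR} for certain defects of finite width. For finite width, Theorem~\ref{thm:universal} matches any finite number of hopping coefficients exactly and makes the others arbitrarily small. Whether several guided bands in one window, or a non-periodic model on an infinite set, can always be realized with no error remains open.

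\appendix

\section{Proof of the perturbation lemma}\label{app:pert}
We follow the wave-operator method of Bloch and des Cloizeaux \cite{Bloch,dC}. For small $\|K\|_\beta$, the equation
\[
X=-GK(\Pi+X)+GXK(\Pi+X)
\]
is a contraction on a ball of radius $C\|K\|_\beta$ in the space of matrices with $X=(1-\Pi)X\Pi$. Its solution is a uniform limit of polynomials in $K,G,\Pi$. It is therefore continuous in $(K,G)$, has their translation symmetries, and satisfies
\[
X=-GK\Pi+GKGK\Pi-G^2K\Pi K\Pi+\cO(\|K\|_\beta^3).
\]
The same iteration converges in $\|\cdot\|_1$ and gives the corresponding estimates in that norm.

Put $W=\Pi+X$. Multiplying the equation by $A_0$ gives $(A_0+K)W=WKW$. Define $\Gamma=(1+X^TX)^{1/2}$ by the binomial series. It commutes with $\Pi$, and $W^TW=\Pi\Gamma^2$. Hence $U=W\Gamma^{-1}\iota$ is an isometry, and
\[
(A_0+K)U=U\iota^TY\iota,\qquad Y=\Gamma\,\Pi KW\,\Gamma^{-1}.
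\]
The matrix $\iota^TY\iota=U^T(A_0+K)U$ is symmetric. Inserting the expansion of $X$ and $\Gamma=1+\frac12\Pi KG^2K\Pi+\cO(\|K\|_\beta^3)$ gives \eqref{eq:expansion}. The isometry is exponentially localized because $\|W\Gamma^{-1}\|_\beta<\infty$.

Finally, if $v\perp\Ran U$, then $\Pi v=-X^Tv$. For small $\|K\|_\beta$ it follows that
\[
\|(A_0+K)v\|\ge\Big(\frac{1-\|X\|}M-\|K\|\Big)\|v\|\ge\frac{\|v\|}{2M}.
\]
This proves Lemma~\ref{lem:pert}. \qed

\section{Proof of the network approximation}\label{app:network}
We prove Proposition~\ref{prop:network}. In this appendix $C$ denotes an absolute constant. We write $o(1)$ for a quantity that can be made arbitrarily small, uniformly in $s\in[1/2,s_+]^{\Z^2}$, by choosing first $h$ and then $\delta$ small enough.

Let $\Omega=\R^2\setminus\overline D$, and put
\begin{align*}
\mathfrak a(u)&=\frac{\sqrt{2h}}\pi\Big(\frac1\delta\int_D|\nabla u|^2+\int_\Omega|\nabla u|^2\Big),\\
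\|u\|^2&=\frac4\pi\Big(\int_D|u|^2+\delta\frac{\mu_1^2}{\mu_0^2}\int_\Omega|u|^2\Big),\qquad\|u\|_*^2=\mathfrak a(u)+\|u\|^2 .
\end{align*}
The norm $\|\cdot\|$ is a constant multiple of the norm of $\mathbb L^2(\R^2,\kappa^{-1}\du x)$. With respect to it, $\mathfrak a$ is the form of $A=\cA/\lambda_0$. Define the isometry $\iota c=\sum_jc_j\chi_{D_j}/\|\chi_{D_j}\|$, and note that $\|\chi_{D_j}\|=2r_j=1+o(1)$.

\subsection{Necks and voids}
Consider the edge $e=\{j,j'\}$ with $j'=j+v_1$. Vertical edges are treated in the same way. In coordinates $(x,y)$ centered at $j$, the \emph{neck} of $e$ is
\[
N_e=\{|y|<1/4,\ a(y)<x<a(y)+w(y)\},
\]
where $a(y)=(r_j^2-y^2)^{1/2}$ and $w(y)$ is the horizontal distance between the two circles. With $d=h(s_j+s_{j'})\ge h$, we have
\[
w(y)\ge d+2y^2,\qquad w(y)=d+(2+o(1))y^2+\cO(y^4),\qquad|a'|+|w'|\le C|y| .
\]
The substitution $y=\sqrt d\,y'$ and dominated convergence give
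\begin{equation}\label{eq:neck}
\gamma_e\coloneqq\frac{\sqrt{2h}}\pi\int_{-1/4}^{1/4}\frac{\du y}{w(y)}=(s_j+s_{j'})^{-1/2}+o(1).
\end{equation}

The necks are disjoint. The rest of $\Omega$ consists of \emph{voids}, one around each point of $(\frac12,\frac12)+\Z^2$. A void is bounded by four arcs and four segments. As $h\to0$, its boundary converges to a fixed Jordan curve without cusps.

Given a real array $c$, define a function $\mathcal Ic$ as follows. It equals $c_j$ on $D_j$ and is affine on each cross-section of a neck. On the boundary of a void, these values are Lipschitz with constant at most $C$ times the oscillation of the four adjacent $c_j$. Extend them into the void with the same Lipschitz constant and the same range.

In $N_e$ we have
\[
|\partial_x\mathcal Ic|=\frac{|c_j-c_{j'}|}w,\qquad|\partial_y\mathcal Ic|\le\frac{C|y|\,|c_j-c_{j'}|}w .
\]
Since $y^2/w\le1$, it follows from \eqref{eq:neck} that, for $c\in\ell^2(\Z^2)$,
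\begin{equation}\label{eq:upper}
\mathfrak a(\mathcal Ic)\le\langle c,\cL_sc\rangle+o(1)\|c\|^2,\qquad\|\mathcal Ic-\iota c\|\le o(1)\|c\| .
\end{equation}

\subsection{Convergence of the resolvent}
Let $u\in\mathbb H^1(\R^2)$, and let $c_j$ be its mean over $D_j$, so that $\|c\|\le C\|u\|$. The Poincar\'e and trace inequalities on the disks, and the Poincar\'e inequality on the unit squares, give
\begin{gather}
\sum_j\Big(\int_{D_j}|u-c_j|^2+\int_{\partial D_j}|u-c_j|^2\Big)\le C\delta h^{-1/2}\mathfrak a(u),\label{eq:disk}\\
\int_{\R^2}|u|^2\le C\Big(\int_{\R^2}|\nabla u|^2+\|c\|^2\Big)\le Ch^{-1/2}\|u\|_*^2 .\label{eq:cell}
\end{gather}
Let $u_\mp(y)$ be the traces of $u$ on the two sides of $N_e$. By the Cauchy--Schwarz inequality,
\[
\int\frac{|u_+-u_-|^2}w\,\du y\le\int_{N_e}|\nabla u|^2 .
\]
Since $w\ge h$, estimate \eqref{eq:disk} allows us to replace $u_-$ and $u_+$ by $c_j$ and $c_{j'}$, at a total cost $o(1)\mathfrak a(u)$ after summing over $e$. Together with \eqref{eq:neck} and \eqref{eq:cell}, this gives
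\begin{equation}\label{eq:lower}
\langle c,\cL_sc\rangle\le\mathfrak a(u)+o(1)\|u\|_*^2,\qquad\|u-\iota c\|\le o(1)\|u\|_* .
\end{equation}

Let $\cR=(A+1)^{-1}$ and $\cR_0=\iota(\cL_s+1)^{-1}\iota^*$. For real $\phi$,
\begin{align*}
\langle\phi,\cR\phi\rangle&=\max_u\big\{2\langle\phi,u\rangle-\|u\|_*^2\big\},\\
\langle\phi,\cR_0\phi\rangle&=\max_c\big\{2\langle\phi,\iota c\rangle-\langle c,(\cL_s+1)c\rangle\big\}.
\end{align*}
The maximizers satisfy $\|u\|_*\le\|\phi\|$ and $\|c\|\le\|\phi\|$. Using \eqref{eq:upper} in one direction and \eqref{eq:lower} in the other, we obtain $\|\cR-\cR_0\|=o(1)$.

Since $0\le\cL_s\le8$, the spectrum of $\cR_0$ lies in $\{0\}\cup[1/9,1]$. Thus the spectrum of $\cR$ lies in $[0,1/20]\cup[1/10,1]$. Let $P$ be the spectral projection of $\cR$ for $[1/10,1]$. Both $P$ and $AP$ are integrals of $(\xi-\cR)^{-1}$ over a fixed contour, with weights $1$ and $\xi^{-1}-1$ respectively. Hence, in operator norm,
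\[
P=\iota\iota^*+o(1),\qquad AP=\iota\cL_s\iota^*+o(1).
\]
It follows that $U=P\iota(\iota^*P\iota)^{-1/2}$ is a real isometry onto $\Ran P$, and that $AU=U\bB$ with
\begin{equation}\label{eq:B}
\bB=(\iota^*P\iota)^{-1/2}\,\iota^*AP\iota\,(\iota^*P\iota)^{-1/2}=\cL_s+o(1).
\end{equation}
On the orthogonal complement of $\Ran U$ we have $A\ge19$. Thus $\bB-1$ satisfies (1) and (2) of Definition~\ref{def:window} for $\cA$, with center and scale $\lambda_0$ and margin $1$. The construction commutes with translations.

\subsection{Uniform exponential decay}
We use the Combes--Thomas argument \cite{CT}, with weights that are constant on the disks. Let $g:\Z^2\to\R$ be bounded and $1$-Lipschitz, and put $\psi=\mathcal Ig$. Then $\nabla\psi=0$ in $D$, $|\nabla\psi|\le C$ in the voids, and $|\nabla\psi|\le C/w$ in the necks. Integration across a neck gives
\[
\int_{N_e}\frac{|u|^2}{w^2}\le2\int\frac{|u_-|^2}w\,\du y+2\int_{N_e}|\nabla u|^2 .
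\]
Using $\gamma_e\le C$, \eqref{eq:disk} and \eqref{eq:cell}, we deduce that
\[
\sqrt h\int_{\R^2}|\nabla\psi|^2|u|^2\le C\|u\|_*^2 .
\]
The constant is absolute; in particular, it does not depend on $s_+$.

For $0<\gamma\le1$ it follows that
\[
|\mathfrak a(\eu^{-\gamma\psi}u,\eu^{\gamma\psi}v)-\mathfrak a(u,v)|\le C\gamma\|u\|_*\|v\|_* .
\]
Hence $\|\eu^{\gamma\psi}\cR\eu^{-\gamma\psi}-\cR\|\le C\gamma$ for small $\gamma$. By the contour integrals, conjugation by $\eu^{\gamma\psi}$ also changes $P$ and $AP$ by at most $C\gamma$. Moreover, $\eu^{\gamma\psi}\iota=\iota\eu^{\gamma g}$.

Fix an absolute $\gamma>0$ so small that $\eu^{\gamma g}\iota^*P\iota\,\eu^{-\gamma g}$ lies within $1/2$ of the identity. The binomial series then gives
\[
\|\eu^{\gamma g}\bB\eu^{-\gamma g}\|+\|\eu^{\gamma\psi}U\eu^{-\gamma g}\|\le C .
\]
Take $g=\min\{|\cdot-j|,n\}$ and let $n\to\infty$. This proves (3) of Definition~\ref{def:window}, and also $|\bB(j',j)|\le C\eu^{-\gamma|j-j'|}$. Put $\beta_*=\eu^{-\gamma/2}$ and $\bE(s)=\bB-\cL_s$. By \eqref{eq:B} and dominated convergence,
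\[
\|\bE(s)\|_{\beta_*}\le\sum_{r\in\Z^2}\eu^{\gamma|r|/2}\min\{o(1),C\eu^{-\gamma|r|}\}=o(1).
\]

\subsection{Continuity}
Fix $h$ and $\delta$, and let $s^{(n)}\to s$ entrywise. The coefficients of $\mathfrak a$ and of $\|\cdot\|^2$ converge almost everywhere, with uniform positive upper and lower bounds. Identify the weighted spaces with $\mathbb L^2(\R^2)$ by multiplying by the square root of the weight. The energy estimate for the difference of two solutions, together with dominated convergence, shows that the resolvents $\cR$ converge strongly. So do $\iota$ and $\iota^*$. The contour integrals and the binomial series in \eqref{eq:B} preserve strong convergence. Hence the entries of $\bB$, and those of $\bE(s)$, converge. \qed

\end{document}
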